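\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\newcommand{\db}{\bar\partial}
\newcommand{\cD}{{\cal D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{A short proof of the Henkin-Polyakov formula for solutions of systems of linear PDE
on the dual of a linearly concave domain.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\C P^n$ be a smoothly bounded linearly convex compact, and let $V$ be an algebraic complete
intersection, possibly nonreduced. Henkin and Polyakov expressed the holomorphic solutions of the system of
differential equations associated with $V$, on the domain dual to $\C P^n\setminus G$, as residue integrals
over $V\cap bG$. We obtain their formula from one telescoping identity of currents, without using any
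interpolation or division formula.
\end{abstract}

\section{Introduction.}\label{Introduction}

The Fantappi\`e transform and its inversion were applied to linear differential equations with constant
coefficients and to complex integral geometry by Martineau \cite{Mar}, Gindikin, Henkin \cite{GH}, and
Henkin \cite{He}; see also \cite{APS}. In \cite{HP2} Henkin and Polyakov found an explicit formula for the
solutions of the system associated with an arbitrary algebraic complete intersection. From it they derived an
inversion formula for the complex Radon transform studied in \cite{HP1}.

The proof in \cite{HP2} follows the pattern of the explicit fundamental principle of Berndtsson and
Passare \cite{BP}. The solution is written as the transform of an analytic functional, a density argument shows
that this functional annihilates an ideal of holomorphic functions, and the functional is applied to an
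interpolation formula. Most of \cite{HP2} is devoted to the last formula. Its proof uses Weil type integrals
over analytic polyhedra, series expansions, fibered residues, and Cartan's theorems. The division formulas of
\cite{Pa,A3,AW,LM} offer other ways to carry out this step. In the present paper we show that the step can be
omitted.

We need the following notations. We write $\xi=(\xi_0,\xi')$ for homogeneous coordinates in $(\C P^n)^*$,
identify $\xi$ with the hyperplane $\{\xi_0z_0+\dots+\xi_nz_n=0\}$, and identify $\C^n$ with $\{z_0=1\}$. Let
\begin{equation}\label{G}
G=\{\rho\le 0\}\subset\C^n,\qquad \rho\in C^\infty(\C P^n),\qquad d\rho\neq0\ \text{on}\ bG=\{\rho=0\}.
\end{equation}
As in \cite{GH,HP2}, the compact $G$ is {\it linearly convex} if $D=\C P^n\setminus G$ is a domain and there is
a continuous map $\sigma$ assigning to each $z\in D$ a hyperplane with $z\in\sigma(z)\subset D$. The set of all
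hyperplanes lying in $D$ is denoted by $D^*$. The space ${\cal H}(\overline{D^*},{\cal O}(l))$ consists of the
functions of homogeneity $l$ that are holomorphic near the closure of $D^*$. We put
$$\eta'(\zeta)=\Big(\frac{\partial\rho}{\partial\zeta_1},\dots,\frac{\partial\rho}{\partial\zeta_n}\Big),\qquad
\eta_0(\zeta)=\eta'(\zeta)\cdot\zeta,\qquad \eta=(\eta_0,\eta'),\qquad \tau=(\eta_0,-\eta'),$$
so that $\tau(\zeta)$ is the complex tangent hyperplane at $\zeta\in bG$. For a function $g(\xi)$ we set
$\hat g(\eta)=g(\eta_0,-\eta')$. On functions of $\eta$ of negative homogeneity we use the operators
$$\cD_j=-\Big(\frac{\partial}{\partial\eta_0}\Big)^{-1}\frac{\partial}{\partial\eta_j},\qquad j=1,\dots,n.$$
We will see in Section~\ref{MartineauSection} that all the inverses needed below exist and are unique.

Let $1\le m<n$, and let $\tilde P_1,\dots,\tilde P_m$ be homogeneous polynomials such that
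\begin{equation}\label{V}
V=\{z\in\C P^n:\ \tilde P_1(z)=\dots=\tilde P_m(z)=0\}
\end{equation}
has dimension $n-m$. We put $P_k(z)=\tilde P_k(1,z)$ and fix any vector-polynomials $Q^{(k)}$ with
$P_k(\zeta)-P_k(z)=(\zeta-z)\cdot Q^{(k)}(\zeta,z)$. For $\mu$ in the simplex
$\Lambda=\{\mu\in\R^m_+:\sum\mu_k\le1\}$ we put $\mu_0=1-\sum\mu_k$ and
$$\vartheta(\mu,\zeta,z)=\sum_{k=1}^m\mu_kQ^{(k)}(\zeta,z)+\mu_0\,\eta'(\zeta),\qquad
\omega_0'(\vartheta)=\sum_{j=1}^n(-1)^{j-1}\vartheta_j\bigwedge_{i\ne j}d\vartheta_i,$$
with differentials taken in $(\mu,\zeta)$. This form is a polynomial in $z$, so $\cD$ may be substituted for $z$.

A path $\epsilon(t)$ with positive coordinates is {\it admissible} if $\epsilon_m(t)\to0$ and
$\epsilon_j(t)/\epsilon_{j+1}^l(t)\to0$ as $t\to0$, for all $j<m$ and all $l$. We orient the tube
$$T(t)=\{\zeta\in\C^n:\ |P_k(\zeta)|=\epsilon_k(t),\ k=1,\dots,m\}$$
so that $d|P_m|\wedge\dots\wedge d|P_1|$, followed by the orientation of $T(t)$, gives the orientation of
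$\C^n$. We give $T(t)\times\Lambda$ the product orientation multiplied by $(-1)^{1+n(n-1)/2+m(m+1)/2}$.

\begin{theorem}\label{Main} {\rm (Henkin, Polyakov \cite[Theorem 1]{HP2}.)}
Let $G$ in \eqref{G} be linearly convex, let $V$ be the complete intersection \eqref{V}, and let
$g\in{\cal H}(\overline{D^*},{\cal O}(-1))$ be a solution in $D^*$ of the system
\begin{equation}\label{System}
\tilde P_k\Big(\frac{\partial}{\partial\xi}\Big)g=0,\qquad k=1,\dots,m.
\end{equation}
Then for every $\xi\in D^*$
\begin{multline}\label{Formula}
g(\xi)=\frac{(-1)^{n-m-1}(n-1)!}{(2\pi i)^n(n-m-1)!}\,
\lim_{t\to0}\int_{T(t)\times\Lambda}\frac{d\phi_\delta(\zeta)\wedge d\zeta}{\xi_0+\xi'\cdot\zeta}\\
\wedge\frac{\omega_0'\big(\vartheta(\mu,\zeta,\cD)\big)}{P_1(\zeta)\cdots P_m(\zeta)}
\Big(\frac{\partial^{n-m-1}\hat g}{\partial\eta_0^{n-m-1}}\Big)\big(\eta(\zeta)\big).
\end{multline}
Here $\epsilon(t)$ is any admissible path, $\delta>0$ is any sufficiently small number, and
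$\phi_\delta\in C_c^\infty(\C^n)$ is any function equal to $1$ on $G$ and to $0$ on $\{\rho>\delta\}$.
\end{theorem}

{\bf Remarks.}
\begin{itemize}
\item
The limit in \eqref{Formula} is the definition given in \cite{HP2} of the integral over $bG\times\Lambda$
against $\db(1/P_1)\wedge\dots\wedge\db(1/P_m)$. Since $\delta$ is arbitrarily small and the tubes shrink to
$V$, the data enter only through their germs at the points $\eta(\zeta)$ with $\zeta\in V\cap bG$. The case
where $V$ meets $bG$ transversally goes back to \cite{He}.
\item
We have spelled out two conventions that are implicit in \cite{HP2}. One is the orientation of
$T(t)\times\Lambda$. The other is the passage from $g$ to $\hat g$. The computation in \cite[\S3]{HP2} is made
with the kernel $1/(\eta_0-\eta'\cdot z)$, so the function written there as $g(\eta)$ is our $\hat g(\eta)$.
\end{itemize}

The proof of Theorem~\ref{Main} starts from Martineau's formula, which is the case $m=0$ and represents $g$ by
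an explicit $(n,n-1)$-form $\Omega_0$. We include a short proof of it in Section~\ref{MartineauSection}. In
Section~\ref{ProofSection} we write down forms $\Omega_1,\dots,\Omega_m$, the last of which is the one in
\eqref{Formula}. The system \eqref{System} gives
$$\db\Omega_k\equiv(-1)^kP_k\,\Omega_{k-1}\pmod{P_1,\dots,P_{k-1}},$$
and the theorem follows by Stokes' formula. We quote only the Cauchy-Leray formula and the basic rules for
Coleff-Herrera currents. The latter rest on resolution of singularities, as does the existence of tube limits
like the one in \eqref{Formula}.

Several ideas are borrowed. The calculus with contraction by $\zeta-z$ is Andersson's \cite{A2}. Rules
\eqref{Rules} below, and the introduction of the $P_k$ one at a time, appear in the division formulas of
Mazzilli \cite{Maz} and L\"ark\"ang, Mazzilli \cite{LM}, which are the closest to our computation. Residue
representations of functionals annihilated by an ideal are also studied in \cite{DGSY}. The simplification
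here is to apply the functional to the kernels at the outset. The terms that would produce the quotients in a
division formula then vanish identically, and only polynomial multiples of the $P_k$ ever occur.

\section{Martineau formula on linearly convex compacts.}\label{MartineauSection}

Proposition~\ref{Martineau} below is a version of the inversion formula of \cite{Mar,GH}; see also
\cite{A1,APS}. As is classical, we prove it by exchanging the roles of points and hyperplanes in the
Cauchy-Leray formula \cite{L}. That formula states that
\begin{equation}\label{Leray}
\int_{bA}h\,\kappa\wedge(d\kappa)^{n-1}=(2\pi i)^nh(z)
\end{equation}
if $A\Subset\C^n$ is a smoothly bounded open set, $z\in A$, $h$ is holomorphic near $\overline A$, and
$\kappa=\sum\kappa_jd\zeta_j$ is smooth near $bA$ with $\sum\kappa_j(\zeta_j-z_j)=1$.

We begin with two observations. First, a hyperplane belonging to $\overline{D^*}$ misses the interior of $G$.
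If it passes through $\zeta\in bG$, it must therefore be $\tau(\zeta)$. By compactness of $(\C P^n)^*$ it follows
that $\sigma$ extends to a continuous map
\begin{equation}\label{sigma}
\sigma:\overline D\to\overline{D^*},\qquad \sigma=\tau\ \text{on}\ bG.
\end{equation}

Second, $\partial/\partial\xi_0$ is injective on holomorphic functions of negative homogeneity on any connected
open set containing the point $(1,0,\dots,0)\in D^*$. Indeed, for large $|\xi_0|$ a function in the kernel is
independent of $\xi_0$ and tends to zero as $\xi_0\to\infty$. So it vanishes near that point, and hence
everywhere.

We put $\beta=\partial\rho=\sum_{j\ge1}\eta_jd\zeta_j$, and note that $d\beta=\db\beta$.

\begin{proposition}\label{Martineau}
Let $g\in{\cal H}(\overline{D^*},{\cal O}(-1))$.
\begin{enumerate}
\item[(i)] The form
$$\Omega_0=\frac{(-1)^{n-1}}{(n-1)!}\,\frac{\partial^{n-1}\hat g}{\partial\eta_0^{n-1}}\big(\eta(\zeta)\big)\,
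\beta\wedge(\db\beta)^{n-1}$$
is closed near $bG$, and for $\xi\in D^*$
\begin{equation}\label{Inversion}
g(\xi)=\frac1{(2\pi i)^n}\int_{bG}\frac{\Omega_0}{\xi_0+\xi'\cdot\zeta}.
\end{equation}
\item[(ii)] There are a neighborhood $U$ of $\overline{D^*}$ and a complex measure $\nu$ on $G$, whose support
meets no hyperplane of $U$, such that
\begin{equation}\label{Calculus}
\frac{(-1)^{r-1}}{(r-1)!}\,p(\cD)\frac{\partial^{r-1}\hat g}{\partial\eta_0^{r-1}}(\eta)
=\int\frac{p(z)\,d\nu(z)}{(\eta_0-\eta'\cdot z)^r}
\end{equation}
for all polynomials $p$, all $r\ge1$, and $(\eta_0,-\eta')\in U$. In particular, the left-hand side is defined.
\item[(iii)] If $g$ satisfies \eqref{System}, then \eqref{Calculus} is zero whenever $p$ is a multiple of some
$P_k$.
\end{enumerate}
\end{proposition}

The proposition is a consequence of the following lemma.

\begin{lemma}\label{Dual}
The set $D^*$ is connected. For $f\in{\cal H}(\overline{D^*},{\cal O}(-n))$ and $\xi\in D^*$ the form
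$$\Phi=\frac{f(\tau(\zeta))\,\beta\wedge(\db\beta)^{n-1}}{(\xi_0+\xi'\cdot\zeta)^n}$$
is closed near $bG$, and $\int_{bG}\Phi=(2\pi i)^nf(\xi)$.
\end{lemma}

{\bf Proof.} After a translation, $0$ is an interior point of $G$. Then $\overline{D^*}$ lies in the affine
chart of hyperplanes $(1,-w)$, $w\in\C^n$, and $F(w)=f(1,-w)$ is holomorphic in an open set
$U_0\supset\overline{D^*}$ of this chart. We may take $\xi=(1,-x)$. For $\zeta$ near $bG$ we put
$$w=\frac{\eta'(\zeta)}{\eta_0(\zeta)},\qquad s=\frac{\zeta}{1-x\cdot\zeta},\qquad \gamma=\sum_js_jdw_j.$$
Since $w\cdot\zeta=1$, we have $s\cdot(w-x)=1$ and
$\beta=-\eta_0\sum\zeta_jdw_j=-\eta_0(1-x\cdot\zeta)\gamma$. Therefore
$$\Phi=(-1)^nF(w)\,\gamma\wedge(d\gamma)^{n-1}.$$
The right-hand side is a holomorphic form of top degree on the complex manifold
$$X=\{(w,s)\in U_0\times\C^n:\ s\cdot(w-x)=1\}.$$
It is thus closed on $X$, and its pullback $\Phi$ is closed.

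By \eqref{sigma} the cycle $w(bG)$ bounds in $U_0$. Since $H_{2n}(U_0,U_0\setminus\{x\})={\mathbb Z}$, this
cycle is homologous in $U_0\setminus\{x\}$ to $N$ times a small sphere centered at $x$, where $N$ is its winding
number about $x$. The projection $X\to U_0\setminus\{x\}$ is an affine bundle, hence a homotopy equivalence, so
the same relation holds between the lifts of these cycles to $X$. Applying \eqref{Leray} on the small sphere we
get
$$\int_{bG}\Phi=(-1)^nN(2\pi i)^nF(x).$$
The number $N$ does not depend on $f$. For $F=1$ the left-hand side equals $(2\pi i)^n$, by \eqref{Leray} on
$bG$ with $z=0$, $\kappa=\beta/\eta_0$, and $h=(1-x\cdot\zeta)^{-n}$. Hence $(-1)^nN=1$, which proves the
formula.

Finally, $N\ne0$ forces $\xi\in\sigma(\overline D)$. As tangent hyperplanes meet $G$, in fact
$\xi\in\sigma(D)$. So $D^*=\sigma(D)$ is connected.\qed

\medskip
{\bf Proof of Proposition~\ref{Martineau}.} We apply Lemma~\ref{Dual} to
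$f=\partial^{n-1}g/\partial\xi_0^{n-1}$. With $\xi=(1,0,\dots,0)$ it shows that $\Omega_0$ is closed. With
arbitrary $\xi\in D^*$ it shows that the two sides of \eqref{Inversion} have the same derivative of order $n-1$
in $\xi_0$. They are equal by the injectivity of $\partial/\partial\xi_0$. This proves (i).

By Stokes' formula we may replace $bG$ in \eqref{Inversion} by $\{\rho=-c\}$, with a small $c>0$ independent of
$\xi$. Let $\nu$ be the measure defined by $(2\pi i)^{-n}\Omega_0$ on this hypersurface. No hyperplane of
$\overline{D^*}$ meets its support. By the identity theorem,
\begin{equation}\label{Transform}
g(\xi)=\int\frac{d\nu(z)}{\xi_0+\xi'\cdot z}
\end{equation}
in a small connected neighborhood $U$ of $\overline{D^*}$. Denoting the integral in \eqref{Calculus} by
$I_r[p]$, we have
\begin{equation}\label{Derivatives}
I_1[1]=\hat g,\qquad \frac{\partial}{\partial\eta_0}I_r[p]=-rI_{r+1}[p],\qquad
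\frac{\partial}{\partial\eta_j}I_r[p]=rI_{r+1}[z_jp].
\end{equation}
Thus $\cD_jI_r[p]=I_r[z_jp]$, and (ii) follows.

If $g$ satisfies \eqref{System}, we apply $(\partial/\partial\xi')^\alpha\tilde P_k(\partial/\partial\xi)$ to
\eqref{Transform} and obtain $I_r[z^\alpha P_k]=0$ for $r=1+|\alpha|+\deg\tilde P_k$. By \eqref{Derivatives} and
the injectivity of $\partial/\partial\eta_0$, the same is true for every $r\ge1$. This proves (iii).\qed

\section{Proof of Theorem~\ref{Main}.}\label{ProofSection}

We first state the facts about residue currents that we use. They go back to \cite{CH}; in the present form
(a) is in \cite[\S3]{BS} and (b) is in \cite[\S2]{LS}.

\begin{proposition}\label{Currents}
Assume that for each $k\le m$ the set $\{P_1=\dots=P_k=0\}\subset\C^n$ is empty or has pure codimension $k$. Let
$\chi$ be a smooth function on $[0,\infty)$ equal to $0$ near $0$ and to $1$ near $\infty$.
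\begin{enumerate}
\item[(a)] The formulas
$$R_0=1,\qquad S_k=\lim_{\varepsilon\to0}\frac{\chi(|P_k|^2/\varepsilon)}{P_k}\,R_{k-1},\qquad R_k=\db S_k$$
define currents $S_k$ of bidegree $(0,k-1)$ and $R_k$ of bidegree $(0,k)$, and $P_kS_k=R_{k-1}$.
\item[(b)] For every test form $\psi$ of bidegree $(n,n-m)$ and every admissible path,
$$\int R_m\wedge\psi=\lim_{t\to0}\int_{T(t)}\frac{\psi}{P_1\cdots P_m}.$$
\end{enumerate}
\end{proposition}

The assumption holds in our case. A component of $\{\tilde P_1=\dots=\tilde P_k=0\}$ of codimension less than $k$
would meet the remaining $m-k$ hypersurfaces of $\C P^n$ in codimension less than $m$. Part (a) gives the rules
\begin{equation}\label{Rules}
\db S_k=R_k,\qquad P_kS_k=R_{k-1},\qquad P_jS_k=0\quad\text{for}\ j<k.
\end{equation}
For the last one, note that $P_jR_j=\db R_{j-1}=0$, and that multiplication by $P_j$ commutes with the
operations producing $S_k$ from $R_j$.

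To prove Theorem~\ref{Main} we fix $\xi\in D^*$, put $h(\zeta)=1/(\xi_0+\xi'\cdot\zeta)$, and take $U$ and $\nu$
from Proposition~\ref{Martineau}. Let $W$ be a neighborhood of $bG$ in which $h$ is holomorphic,
$\tau(\zeta)\in U$, and $\Omega_0$ is closed. Let $\delta$ be so small that $\{0\le\rho\le\delta\}\subset W$. For
$\zeta\in W$ and $z\in\operatorname{supp}\nu$ we put
$$q_k=\sum_jQ_j^{(k)}(\zeta,z)\,d\zeta_j,\qquad \kappa=\frac{\beta}{\eta'(\zeta)\cdot(\zeta-z)},\qquad
B_r=\kappa\wedge(\db\kappa)^{r-1}=\frac{\beta\wedge(\db\beta)^{r-1}}{(\eta_0-\eta'\cdot z)^r},$$
and we define smooth $(n,n-k-1)$-forms on $W$ by
\begin{equation}\label{Omega}
\Omega_k=\int q_1\wedge\dots\wedge q_k\wedge B_{n-k}\ d\nu(z),\qquad k=0,\dots,m.
\end{equation}
By \eqref{Calculus}, for $k=0$ this is the form $\Omega_0$ of Proposition~\ref{Martineau}.

\begin{lemma}\label{Descent}
For $k=1,\dots,m$ there are smooth forms $\Psi_{jk}$ on $W$ such that
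$$\db\Omega_k=(-1)^kP_k\,\Omega_{k-1}+\sum_{j<k}P_j\Psi_{jk}.$$
\end{lemma}

{\bf Proof.} Let $\iota$ denote contraction with $\sum(\zeta_j-z_j)\partial/\partial\zeta_j$. It is an
antiderivation that anticommutes with $\db$. We have $\iota q_j=P_j(\zeta)-P_j(z)$ and $\iota\kappa=1$. Hence
$\iota\db\kappa=0$ and $\iota B_{r+1}=(\db\kappa)^r=\db B_r$.

The form $q_1\wedge\dots\wedge q_k\wedge B_{n-k+1}$ has degree $n+1$ in $d\zeta$, so it is zero. Applying
$\iota$ to it, and using $\db q_j=0$, we get
$$\db\big(q_1\wedge\dots\wedge q_k\wedge B_{n-k}\big)
=\sum_{j=1}^k(-1)^j\big(P_j(\zeta)-P_j(z)\big)\bigwedge_{i\le k,\ i\ne j}q_i\wedge B_{n-k+1}.$$
We integrate this equality against $d\nu(z)$. The $q_i$ are polynomials in $z$, so all the terms containing
$P_j(z)$ disappear by Proposition~\ref{Martineau}(iii). The remaining term with $j=k$ is
$(-1)^kP_k(\zeta)\Omega_{k-1}$, and the others are multiples of $P_j(\zeta)$ with $j<k$.\qed

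\medskip
Lemma~\ref{Descent} and rules \eqref{Rules} give
$$\db(S_k\wedge\Omega_k)=R_k\wedge\Omega_k+(-1)^{k-1}S_k\wedge\db\Omega_k
=R_k\wedge\Omega_k-R_{k-1}\wedge\Omega_{k-1}.$$
Summing over $k$ we obtain on $W$ the identity
\begin{equation}\label{Telescope}
R_m\wedge\Omega_m-\Omega_0=\db\sum_{k=1}^mS_k\wedge\Omega_k.
\end{equation}
The form $h\,\db\phi_\delta$ is $\db$-closed and has compact support in $W$, so it annihilates the right-hand
side of \eqref{Telescope}. For bidegree reasons we may write $d\phi_\delta$ in place of $\db\phi_\delta$. Then
Stokes' formula on $\{\rho\ge0\}$ and equality \eqref{Inversion} yield
\begin{equation}\label{Result}
\int h\,d\phi_\delta\wedge R_m\wedge\Omega_m=\int h\,d\phi_\delta\wedge\Omega_0
=-\int_{bG}h\,\Omega_0=-(2\pi i)^ng(\xi).
\end{equation}

It remains to recognize \eqref{Result} as \eqref{Formula}, which is a matter of integrating out $\mu$. For
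$\theta=\sum_j\vartheta_j(\mu,\zeta,z)d\zeta_j=\beta+\sum_k\mu_k(q_k-\beta)$ we have
$$(n-1)!\,d\zeta\wedge\omega_0'(\vartheta)=(-1)^{n(n-1)/2}\,\theta\wedge(d\theta)^{n-1}.$$
Here $d\theta$ may be replaced by $\sum_kd\mu_k\wedge(q_k-\beta)+\mu_0\db\beta$, since its terms of bidegree
$(2,0)$ would produce more than $n$ factors $d\zeta_j$. Only the part of $\theta\wedge(d\theta)^{n-1}$ containing
$d\mu=d\mu_1\wedge\dots\wedge d\mu_m$ contributes to an integral over $T(t)\times\Lambda$. This part is
\begin{multline*}
\frac{(n-1)!}{(n-m-1)!}\,\mu_0^{n-m-1}\,\beta\wedge\bigwedge_{k=1}^m(d\mu_k\wedge q_k)\wedge(\db\beta)^{n-m-1}\\
=(-1)^{m(m-1)/2}\frac{(n-1)!}{(n-m-1)!}\,\mu_0^{n-m-1}\,\Xi\wedge d\mu,
\end{multline*}
where $\Xi=q_1\wedge\dots\wedge q_m\wedge\beta\wedge(\db\beta)^{n-m-1}$. Since
$\int_\Lambda\mu_0^{n-m-1}d\mu=(n-m-1)!/(n-1)!$, integration over $\Lambda$, with our orientation of
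$T(t)\times\Lambda$, turns $(n-1)!\,d\zeta\wedge\omega_0'(\vartheta)$ into $(-1)^{m+1}\Xi$. Moreover, by
\eqref{Calculus} and \eqref{Omega},
$$\frac{(-1)^{n-m-1}}{(n-m-1)!}\ \Xi\big|_{z=\cD}
\Big(\frac{\partial^{n-m-1}\hat g}{\partial\eta_0^{n-m-1}}\Big)\big(\eta(\zeta)\big)=\Omega_m.$$
By Proposition~\ref{Currents}(b) the right-hand side of \eqref{Formula} therefore exists and equals
$$\frac{(-1)^{m+1}}{(2\pi i)^n}\lim_{t\to0}\int_{T(t)}\frac{h\,d\phi_\delta\wedge\Omega_m}{P_1\cdots P_m}
=-\frac1{(2\pi i)^n}\int h\,d\phi_\delta\wedge R_m\wedge\Omega_m,$$
which is $g(\xi)$ by \eqref{Result}.\qed

\end{document}
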